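\documentclass[12pt]{article}
\usepackage[top=27mm,bottom=27mm,left=22mm,right=22mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\LP}{LP}

\title{The quantum chromatic number of Hamming graphs\\ and Delsarte's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

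\begin{document}
\maketitle

\begin{abstract}
The quantum chromatic number counts the colors that two entangled players need to win the coloring game of a graph. For the Hamming graph $H(n,q,\delta n)$ with $0<\delta<(q-1)/q$, Cao, Feng, Huang, Yang and Zhang bounded its exponent by the first McEliece--Rodemich--Rumsey--Welch bound. We show that this exponent is never the true one, by constructing quantum colorings with exponentially fewer colors for every $q$ and every $\delta$. For $q=2$ our exponent is exactly the asymptotic value of Delsarte's linear program. The colorings come from projective representations of high rank.

We also prove a lower bound that goes beyond the spectral method. For fixed $n$ and $d\ge 2n/3$, the quantum chromatic number of $H(n,q,d)$ has order $q^{n-d+1}$ as $q\to\infty$, while the spectral bound is $O(q)$. For fixed $q$, a lower bound matching our exponent remains open.
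\end{abstract}

\section{Introduction}

Players who share an entangled state can win some games with certainty although no classical strategy does so. The coloring game of a graph $\Gamma$ is a standard test case. Each of two players receives a vertex and, without communicating, names one of $k$ colors. Equal vertices must receive equal colors, and adjacent vertices different ones. Classical players need $\chi(\Gamma)$ colors. The least number that suffices for entangled players is the \emph{quantum chromatic number} $\chi_Q(\Gamma)$ \cite{Avis,Cameron}.

The Hamming graph $H(n,q,d)$ has vertex set $\Z_q^n$, and two words are adjacent when they differ in exactly $d$ coordinates. For $4\mid n$, the graph $H(n,2,n/2)$ has a quantum $n$-coloring \cite{Avis} and exponentially large chromatic number \cite{FR}. Extending work of Cao, Feng and Tan \cite{CFT}, Cao, Feng, Huang, Yang and Zhang \cite{CFHYZ} proved polynomial upper bounds on $\chi_Q(H(n,q,d))$ when $d$ is above or slightly below $(q-1)n/q$. To state their bound for smaller distances, let
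\[
H_q(x)=x\log_q(q-1)-x\log_qx-(1-x)\log_q(1-x),
\]
\[
\gamma_q(\delta)=\frac{q-1-(q-2)\delta-2\sqrt{(q-1)\delta(1-\delta)}}{q}.
\]

\begin{theorem}[{\cite[Theorem 1.3(3)]{CFHYZ}}]\label{thm:old}
Fix $q\ge2$ and $0<\delta<\frac{q-1}{q}$. For $d=\delta n$,
\[
\chi_Q(H(n,q,d))\le q^{H_q(\gamma_q(\delta))n+o(n)}.
\]
\end{theorem}

Their proof uses a linear program over the Hamming scheme to build orthogonal representations with entries of modulus one. Elementary colorings do better for some parameters; for instance, the greedy bound $q^{H_q(\delta)n+o(n)}$ is smaller when $\delta$ is small. We know of no earlier improvement valid in the whole range, and Theorem~\ref{thm:old} is the bound recorded for $q=2$ by Ning, Koolen and Zhang \cite{NKZ}. The lower bounds in \cite{CFHYZ,NKZ} come from the spectral inequality $\chi_Q\ge1+\lambda_{\max}/|\lambda_{\min}|$ of Elphick and Wocjan \cite{EW}. Earlier, Bri\"et et al.\ \cite{BBLPS} had used eigenvalues to give an exponential lower bound on the orthogonal rank.

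The exponent $H_q(\gamma_q(\delta))$ is the first MRRW bound on the rate of codes \cite{MRRW}. For codes, the MRRW bounds were recently improved by the moving-subspace method of OpenAI \cite{OpenAI} and by the channel method of Alrabiah and Guruswami \cite{AG}. After further work of Gay, Jeronimo and Liu \cite{GJL}, Salmon \cite{Salmon1,Salmon2} determined the asymptotic value of the binary Delsarte program. Those results limit the size of codes. We show that the objects behind them can also be used to construct quantum colorings.

\subsection{Our Contributions}

\noindent\textbf{Part I: Fixed alphabets.}

For a positive semidefinite matrix $A$, put $S(A)=-\tr(A\log_qA)$. A \emph{Horn tuple} is a tuple $g=(g_a)_{a\in\Z_q}$ of positive semidefinite matrices, of any common finite size, with $\sum_a\tr g_a^2=1$. For $q=2$, the pairs $(g_0^2,g_1^2)$ are the normalized Horn pairs of \cite{GJL,Salmon1}. Define
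\[
p(g)=1-\frac1q\tr\Big[\Big(\sum_ag_a\Big)^2\Big],\qquad
\Phi(g)=\sum_aS(g_a^2)-S\Big(\sum_ag_a^2\Big),
\]
\[
R_q(\delta)=\inf\{\Phi(g): g\text{ is a Horn tuple with }p(g)<\delta\}.
\]
Let $\LP(n,d)$ be the value of Delsarte's program \cite{Delsarte} for binary codes of length $n$ and minimum distance $d$, and put
\[
R_{\LP}(\delta)=\lim_{n\to\infty}\frac1n\log_2\LP(n,\lceil\delta n\rceil).
\]
This limit exists, and it is given by elliptic integrals \cite{Salmon2}.

\begin{theorem}[Upper bound]\label{thm:upper}
Fix $q\ge2$ and $0<\delta<\frac{q-1}{q}$. Uniformly for $\delta n\le d\le n$,
\[
\chi_Q(H(n,q,d))\le q^{R_q(\delta)n+o(n)}.
\]
The exponent has the following properties.
\begin{enumerate}
\item $R_q(\delta)<H_q(\gamma_q(\delta))$ for all such $q$ and $\delta$.
\item $R_2(\delta)=R_{\LP}(\delta)$.
\end{enumerate}
\end{theorem}

Thus the bound of Theorem~\ref{thm:old} is always too large by an exponential factor. The proof replaces the scalar weights of \cite{CFHYZ} by positive semidefinite matrices. This assigns a subspace to each word, with orthogonal subspaces at distance $d$. We then turn the subspaces into an exact quantum coloring, losing a factor $O(n)$.

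\bigskip
\noindent\textbf{Part II: Large alphabets.}

When $n$ is fixed and $q$ grows, the coding bound to compare with is the Singleton bound $q^{n-d+1}$. Here we obtain a matching lower bound for a range of distances.

\begin{theorem}[Lower bound]\label{thm:lower}
For every $n$ there is $c_n>0$ such that, for all $q\ge2$ and $1\le d\le n$,
\[
c_n\,q^{\min\{n-d,\lfloor d/2\rfloor\}+1}\le\chi_Q(H(n,q,d))\le q^{n-d+1}.
\]
In particular, $\chi_Q(H(n,q,d))=\Theta_n(q^{n-d+1})$ whenever $d\ge2n/3$.
\end{theorem}

\noindent\textbf{Comparison of Bounds.} The table lists binary exponents, rounded to five decimals. The values of $R_{\LP}$ are from \cite{Salmon1,Salmon2}.
\begin{center}
\begin{tabular}{lccc}
\toprule
$\delta$ & $1/2-1/\pi$ & $0.25$ & $0.35$\\
\midrule
Theorem~\ref{thm:old} & $0.51308$ & $0.35458$ & $0.15813$\\
Theorem~\ref{thm:upper} & exactly $1/2$ & $0.34960$ & $0.15746$\\
\bottomrule
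\end{tabular}
\end{center}
For fixed $n$, the graph $H(n,q,d)$ has degree $\binom nd(q-1)^d$, and its Krawtchouk eigenvalue at weight $n-d+1$ is $-(n-d+1+o(1))q^{d-1}$. The spectral bound is therefore $O_n(q)$. For $d\ge2n/3$, Theorem~\ref{thm:lower} gains a factor of order at least $q^{n-d}$ over it.

\medskip
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:round} converts subspaces into colorings. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:rmk} describes what remains open.

\section{Preliminaries}\label{sec:pre}

We write $[n]=\{1,\dots,n\}$. The identity operator is $\one$, the adjoint of $A$ is $A^*$, and $\preceq$ is the semidefinite order. All projections are orthogonal. Outside Section~\ref{sec:lower}, all spaces have finite dimension.

\subsection{Quantum colorings and projective representations}

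Let $\Gamma$ be a finite simple graph with vertex set $V$. A family $(Z_x)_{x\in V}$ of Hermitian operators on a common space is \emph{proper} if $Z_xZ_{x'}=0$ for all adjacent $x,x'$. Equivalently, the images at adjacent vertices are orthogonal. A proper family remains proper if its images are made smaller, if it is conjugated by a unitary independent of $x$, or if each $Z_x$ is tensored with an arbitrary Hermitian operator $B_x$. Direct sums of proper families are proper.

\begin{definition}[\cite{Cameron,MR}]
A \emph{quantum $k$-coloring} consists of $k$ proper families of projections $(P_{x,c})_{x\in V}$, $c\in[k]$, with $\sum_cP_{x,c}=\one$ for every $x$. The least such $k$ is $\chi_Q(\Gamma)$. A \emph{$D/r$-representation} is a proper family of projections of rank $r\ge1$ on $\C^D$.
\end{definition}

\subsection{Matrix-valued functions on Hamming space}

Let $|z|$ be the Hamming weight of $z\in\Z_q^n$, and let $\zeta=e^{2\pi\sqrt{-1}/q}$. For functions $G,G'$ from $\Z_q^n$ to square matrices, put
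\[
\langle G,G'\rangle=\sum_y\tr\big(G(y)^*G'(y)\big),\qquad
\widehat G(z)=\sum_y\zeta^{y\cdot z}G(y).
\]
Inequalities between such functions are pointwise. With $e_i$ the $i$th unit vector, define the averaging operators
\[
(E_iG)(y)=\frac1q\sum_{a\in\Z_q}G(y+ae_i),\qquad
E_J=\prod_{i\in J}E_i,\qquad L=\sum_{i=1}^nE_i.
\]
The $E_i$ are commuting projections, and they preserve positive semidefiniteness. The transform $\widehat{E_iG}(z)$ equals $\widehat G(z)$ if $z_i=0$ and vanishes otherwise. Hence
\begin{equation}\label{eq:L}
\widehat{LG}(z)=(n-|z|)\,\widehat G(z).
\end{equation}

\section{From projective representations to quantum colorings}\label{sec:round}

Orthogonal representations are known to give quantum colorings when their entries have modulus one \cite{Cameron} or are real \cite{Lalonde}. Our representations have high rank, so we need a different conversion. In this section $(P_x)_{x\in V}$ is a $D/r$-representation of $\Gamma$, and
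\[
K=D/r,\qquad \Lambda=\ln(2D|V|).
\]
All implied constants are absolute.

\begin{proposition}\label{prop:round}
$\chi_Q(\Gamma)=O(K\Lambda)$.
\end{proposition}

We write the identity as a sum of proper families three times: first with Hermitian terms, then with positive terms, and finally with projections. We begin by choosing suitable coordinates.

\begin{lemma}\label{lem:blocks}
After tensoring all $P_x$ with an identity matrix, the underlying space has an orthogonal decomposition $\cH=\cH_1\oplus\dots\oplus\cH_m$, where $2\le m=O(K)$ and all blocks have the same dimension $b=O(D\Lambda)$, such that
\begin{equation}\label{eq:flat}
\tfrac12\le K\langle v,P_xv\rangle\le\tfrac32
\end{equation}
for every $x\in V$, every $j<m$ and every unit vector $v\in\cH_j\oplus\cH_{j+1}$.
\end{lemma}

\begin{proof}
Let $m=\lceil C_0K\rceil$, with $C_0\ge2$ a constant chosen below, and let $t=\lceil\ln(2m|V|)\rceil$. Tensor with the identity of size $mt$, and put $b=Dt$. The space now has dimension $mb$, and each $P_x$ has rank $rmt\ge C_0b$.

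Choose the decomposition by applying a Haar-random unitary to a fixed one. For a uniformly random unit vector $v$, the concentration bound in \cite[Lemma 2.2]{DG} gives
\[
\Pr\big(|K\langle v,P_xv\rangle-1|>\tfrac14\big)\le2e^{-c\rk P_x}
\]
with an absolute $c>0$. The unit sphere of $\C^{2b}$ has a $\frac14$-net of size at most $9^{4b}$, and the norm of a Hermitian form is at most twice its largest absolute value on such a net. So \eqref{eq:flat} fails somewhere with probability at most
\[
2m|V|\,9^{4b}e^{-cC_0b}\le\big(9^4e^{1-cC_0}\big)^b.
\]
This is less than $1$ when $C_0\ge10/c$.
\end{proof}

Let $\Pi_j$ be the projection onto $\cH_j$, let $U=\sum_je^{2\pi\sqrt{-1}j/m}\Pi_j$, and set
\begin{equation}\label{eq:Sigma}
\Sigma_x=K\sum_{j=1}^m\Pi_jP_x\Pi_j=\frac Km\sum_{c=1}^mU^cP_xU^{-c}.
\end{equation}
Then $\frac12\one\preceq\Sigma_x\preceq\frac32\one$ and $\tr\Sigma_x=\dim\cH$.

\begin{lemma}\label{lem:signed}
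There are $m'\le9m$ unitaries $W_c$, independent of $x$, with the following property. Put $P_{x,c}=W_cP_xW_c^*$ and $B=4K^2bm$. For each $x$ there are Hermitian operators $Z_{x,c}$ such that
\[
\one=\sum_{c=1}^{m'}Z_{x,c},\qquad \im Z_{x,c}\subseteq\im P_{x,c},\qquad \|Z_{x,c}\|\le B.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Sigma}, it suffices to write $\one-\Sigma_x$ as a sum of $8(m-1)$ such terms. This operator is traceless and block diagonal, with blocks $A_j$ of norm at most $\frac12$. Put $\tau_j=b^{-1}\sum_{i\le j}\tr A_i$, with $\tau_0=0$, and define operators on $\cH_j\oplus\cH_{j+1}$ by
\[
Y_j=(A_j+\tau_{j-1}\one)\oplus(-\tau_j\one)\quad(j<m-1),\qquad
Y_{m-1}=(A_{m-1}+\tau_{m-2}\one)\oplus A_m.
\]
They are traceless, have norm at most $m$, and sum to $\one-\Sigma_x$.

Fix $j$, and let $\cH'=\cH_j\oplus\cH_{j+1}$ and $N=2b$. For any Hermitian $Y$ on $\cH'$ and any unitary $W$ with $W^N=\one$,
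\[
Y-\frac1N\sum_{k=0}^{N-1}W^kYW^{-k}=X-WXW^*,\qquad\text{where }X=\sum_{k=0}^{N-1}\frac{N-1-k}{N}W^kYW^{-k}.
\]
Fix an orthonormal basis of $\cH'$. Let $U_1$ be the diagonal matrix of the $N$th roots of unity, and let $U_2$ be the cyclic shift. Apply the identity to $Y_j$ and $U_1$, and then to the diagonal part of $Y_j$ and $U_2$. Since $\tr Y_j=0$, we get
\[
Y_j=\sum_{i=1}^2(X_i-U_iX_iU_i^*),\qquad X_i=X_i^*,\quad\|X_i\|\le bm.
\]

Let $\Pi$ be the projection onto $\cH'$, and let $A$ be the compression of $P_x$ to $\cH'$. By \eqref{eq:flat}, $\|A^{-1}\|\le2K$. The operator $Z=P_x\Pi A^{-1}X_iA^{-1}\Pi P_x$ has image in $\im P_x$ and norm at most $B$, and its compression to $\cH'$ is $X_i$. Put $J=2\Pi-\one$, and extend $U_i$ by the identity on $\cH'^{\perp}$. Then $\frac12(Z+JZJ)$ is block diagonal for $\cH'\oplus\cH'^\perp$, so
\[
(X_i-U_iX_iU_i^*)\oplus0=\tfrac12(Z+JZJ)-\tfrac12U_i(Z+JZJ)U_i^*.
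\]
These are four terms of the required form, with unitaries $\one,J,U_i,U_iJ$.
\end{proof}

\begin{lemma}\label{lem:positive}
There are $k=O(K\Lambda)$ proper families $(N_{x,c})_{x\in V}$ of positive semidefinite operators on a space $\mathcal K$ with $\sum_{c=1}^kN_{x,c}=\one$ for every $x$.
\end{lemma}

\begin{proof}
Put $A_x=\one-\frac23\Sigma_x$, so that $0\preceq A_x\preceq\frac23\one$. Choose $s=O(\Lambda)$ with $(2/3)^s\le1/(2m'B)$, and let $Y_x=A_x^{\otimes s}$. By \eqref{eq:Sigma},
\[
\one-Y_x=\sum_{j=1}^sA_x^{\otimes(j-1)}\otimes\tfrac23\Sigma_x\otimes\one^{\otimes(s-j)}
\]
is a sum of $sm$ proper positive semidefinite families. Let $\bar P_x=\frac1{m'}\sum_cP_{x,c}\preceq\one$. On $\mathcal K=\cH^{\otimes s}\otimes\cH$, Lemma~\ref{lem:signed} gives
\[
\one=(\one-Y_x)\otimes(\one-\bar P_x)+\sum_{c=1}^{m'}\Big[\frac1{m'}(\one-Y_x)\otimes P_{x,c}+Y_x\otimes Z_{x,c}\Big].
\]
The first term is again a sum of $sm$ proper positive semidefinite families. The $c$th bracket has image in $\im(\one\otimes P_{x,c})$, so it is proper. It is positive semidefinite because it is at least $\big(\frac1{2m'}-B\|Y_x\|\big)\one\otimes P_{x,c}$. Take $k=sm+m'$.
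\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
Let $t=\lceil K\ln(kK)\rceil$ and $\cL=\cH^{\otimes t}\otimes\mathcal K$. For $j\in[t]$, let
\[
Q_{x,j}=(\one-P_x)^{\otimes(j-1)}\otimes P_x\otimes\one .
\]
These are $t$ proper families of projections on $\cL$. For fixed $x$ they are mutually orthogonal, and the orthogonal complement of their images is
\[
T_x=(\ker P_x)^{\otimes t}\otimes\mathcal K .
\]
Since $(1-1/K)^t\le1/(kK)$, we have $k\dim T_x\le\rk Q_{x,1}$. Choose a subspace $T_x'\subseteq\im Q_{x,1}$ of dimension $(k-1)\dim T_x$.

We color $T_x$ by a Naimark dilation whose ancilla is $T_x'$, taken in a second copy of $\cL$. Let $N_c'$ be the restriction of $\one\otimes N_{x,c}$ to its invariant subspace $T_x$. The isometry $v\mapsto((N_c')^{1/2}v)_{c\in[k]}$ from $T_x$ to $T_x^{\oplus k}$ extends to a unitary $\Omega\colon T_x\oplus T_x'\to T_x^{\oplus k}$. Let $T_{x,c}$ be the preimage of the $c$th summand. If $w$ lies in that summand, the $T_x$-component of $\Omega^*w$ is $(N_c')^{1/2}w$. Hence
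\[
T_{x,c}\subseteq\im(\one\otimes N_{x,c})\oplus\im Q_{x,1}\subseteq\cL\oplus\cL,
\]
and the projections onto the $T_{x,c}$ form $k$ proper families.

Exchanging the two copies of $\cL$ gives $k$ more proper families. As $T_x\perp T_x'$, these $2k$ subspaces decompose $(T_x+T_x')\oplus(T_x+T_x')$ orthogonally. The rest of $\cL\oplus\cL$ is the orthogonal sum of the spaces $\im(Q_{x,j}\oplus Q_{x,j})$, with $T_x'\oplus T_x'$ removed when $j=1$. We have a quantum coloring with $2k+t=O(K\Lambda)$ colors.
\end{proof}

\section{Quantum chromatic number over a fixed alphabet}\label{sec:upper}

\subsection{A matrix program for projective representations}

Call a nonzero function $G$ from $\Z_q^n$ to positive semidefinite matrices \emph{$d$-feasible} if $LG\succeq(n-d)G$. Its \emph{cost} is
\[
\cost(G)=\frac{\sum_y\rk G(y)}{\rk\sum_yG(y)}.
\]
Scalar functions of this kind appear in the proof of the MRRW bound by Navon and Samorodnitsky \cite{NS}. The matrix inequality is the Fourier form of the positivity condition in the moving-subspace bound \cite{OpenAI,Salmon1}. Our observation is that the slack in this inequality is itself a representation of $H(n,q,d)$. The passage from a positive function to a representation is the matrix version of the one in \cite{BZ,CFHYZ}.

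\begin{lemma}\label{lem:rep}
Let $1\le d\le n$, and let $G$ be a $d$-feasible function with values of size $w\times w$. Then $H(n,q,d)$ has a $D/r$-representation with $D\le q^nw$ and $D/r\le qn\cost(G)$.
\end{lemma}

\begin{proof}
Let $M=LG-(n-d)G\succeq0$. By \eqref{eq:L}, $\widehat M(z)=(d-|z|)\widehat G(z)$. For $x\in\Z_q^n$, define
\[
V_x\colon\C^w\to\bigoplus_y\im M(y),\qquad V_xv=\big(\zeta^{x\cdot y}M(y)^{1/2}v\big)_y.
\]
Then $V_x^*V_{x'}=\widehat M(x'-x)$. This vanishes when $|x'-x|=d$, and it equals $d\sum_yG(y)$ when $x'=x$. So the projections onto the spaces $\im V_x$ form a $D/r$-representation with $r=\rk\sum_yG(y)$ and $D=\sum_y\rk M(y)\le q^nw$.

The matrix $M(y)$ is a linear combination of the $G(y')$ with $|y-y'|\le1$. Therefore $D\le(1+(q-1)n)\sum_y\rk G(y)$.
\end{proof}

\subsection{Feasible functions from tensor powers}

For $q=2$, the next construction is essentially that of Salmon \cite[Section 2]{Salmon1}, which combines typical isotypic components with a Perron--Frobenius argument. We give a direct proof for all $q$.

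\begin{lemma}\label{lem:tensor}
Let $g$ be a Horn tuple with $p(g)<\delta$, and let $\varepsilon>0$. For all large $n$ there is a function $G$, with values of size $2^{O(n)}$, that is $d$-feasible for every $d\ge\delta n$ and has $\cost(G)\le q^{(\Phi(g)+3\varepsilon)n}$.
\end{lemma}

\begin{proof}
Let the $g_a$ act on $\C^h$. Put $\rho=\sum_ag_a^2$, $\alpha=\sum_aS(g_a^2)$ and $\beta=S(\rho)$, so that $\Phi(g)=\alpha-\beta$. The function $\Psi(y)=g_{y_1}\otimes\dots\otimes g_{y_n}$ satisfies
\[
\|\Psi\|=1,\qquad\langle\Psi,L\Psi\rangle=(1-p(g))n.
\]

\emph{Truncation.} The symmetric group $\Sym_n$ acts on words and on $(\C^h)^{\otimes n}$. Let $\Sym_y$ be the stabilizer of a word $y$, and $O_y$ its orbit. The commutant of $\Sym_y$ is a tensor product of $q$ symmetric powers of $\C^{h\times h}$, so its dimension is at most $N=(n+1)^{qh^2}$. Hence $(\C^h)^{\otimes n}$ is a direct sum of at most $N$ irreducible $\Sym_y$-modules. This includes the case $\Sym_0=\Sym_n$. There are also at most $N$ orbits of words.

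Let $Q$ be the projection onto the sum of all irreducible $\Sym_n$-submodules of dimension at least $q^{(\beta-\varepsilon)n}$. Let $Q_y$ be the projection onto the sum of all irreducible $\Sym_y$-submodules of dimension at most $q^{(\alpha+\varepsilon)n}/|O_y|$. Then
\begin{equation}\label{eq:ranks}
\rk(\one-Q)\le Nq^{(\beta-\varepsilon)n},\qquad\sum_y\rk Q_y\le N^2q^{(\alpha+\varepsilon)n}.
\end{equation}
Being a sum of isotypic projections, $Q_y$ is a linear combination of permutations in $\Sym_y$. So it commutes with $Q$, and $\Pi_y=QQ_y$ is a projection.

By the weak law of large numbers, the eigenvalues of $\rho^{\otimes n}$ above $q^{-(\beta-\varepsilon/2)n}$ have sum $o(1)$. With \eqref{eq:ranks}, this gives
\[
\sum_y\tr\big((\one-Q)\Psi(y)^2\big)=\tr\big((\one-Q)\rho^{\otimes n}\big)\le o(1)+Nq^{-\varepsilon n/2}=o(1).
\]
Let $T_y$ be the spectral projection of $\Psi(y)^2$ for the eigenvalues at least $q^{-(\alpha+\varepsilon)n}$. The ranks of the $T_y$ are constant on orbits and have sum at most $q^{(\alpha+\varepsilon)n}$. Since $\im T_y$ is an $\Sym_y$-module, it follows that $T_y\preceq Q_y$. The weak law, applied to the eigenvalues of $\bigoplus_ag_a^2$, now gives
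\[
\sum_y\tr\big((\one-Q_y)\Psi(y)^2\big)\le\sum_y\tr\big((\one-T_y)\Psi(y)^2\big)=o(1).
\]
Thus $\Psi'(y)=\Pi_y\Psi(y)\Pi_y$ satisfies $\|\Psi-\Psi'\|=o(1)$. As $\|L\|\le n$,
\begin{equation}\label{eq:rayleigh}
\langle\Psi',L\Psi'\rangle/\|\Psi'\|^2=(1-p(g)+o(1))n>(1-\delta)n
\end{equation}
for large $n$.

\emph{Feasibility.} Let $\mathcal W$ be the real space of Hermitian-valued functions $G$ with $G(\pi y)=\pi G(y)\pi^{-1}$ for all $\pi\in\Sym_n$ and $G(y)=\Pi_yG(y)\Pi_y$. It contains $\Psi'$. Choose a unit vector $G\in\mathcal W$ maximizing $\lambda=\langle G,LG\rangle$. By \eqref{eq:rayleigh}, $\lambda>(1-\delta)n$.

Write $G=G_+-G_-$ for the pointwise positive and negative parts. Passing to $G_++G_-\in\mathcal W$ preserves the norm and adds $4\langle G_+,LG_-\rangle\ge0$ to the objective. So we may assume $G\succeq0$. The map sending $G$ to $y\mapsto\Pi_y(LG)(y)\Pi_y$ is self-adjoint on $\mathcal W$, and maximality gives
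\[
\Pi_y(LG)(y)\Pi_y=\lambda G(y).
\]
The matrix $(LG)(y)$ is positive semidefinite, has image in $\im Q$, and commutes with $\Sym_y$. It therefore commutes with $\Pi_y$, and
\[
(LG)(y)\succeq\Pi_y(LG)(y)\Pi_y\succeq(1-\delta)nG(y).
\]

\emph{Cost.} The image of $\sum_yG(y)$ is a nonzero $\Sym_n$-submodule of $\im Q$, so its dimension is at least $q^{(\beta-\varepsilon)n}$. By \eqref{eq:ranks}, $\cost(G)\le N^2q^{(\alpha-\beta+2\varepsilon)n}$.
\end{proof}

\subsection{The exponent}

Matrices of size two already improve on the scalar construction. The perturbation below is of the kind used for codes in \cite{OpenAI,AG}.

\begin{lemma}\label{lem:strict}
For $0<\delta<\frac{q-1}q$, we have $R_q(\delta)<H_q(\gamma_q(\delta))$.
\end{lemma}

\begin{proof}
The function $\gamma_q$ is a smooth decreasing involution of $(0,\frac{q-1}q)$. So $t_0=\gamma_q(\delta)$ satisfies $\gamma_q(t_0)=\delta$ and $\gamma_q'(t_0)<0$. Take unit vectors $u,v\in\C^2$ with $|\langle u,v\rangle|^2=1-\varepsilon$, and put
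\[
g_0=\sqrt{1-t}\,uu^*,\qquad g_a=\sqrt{t/(q-1)}\,vv^*\quad(a\ne0).
\]
Then
\[
p(g)=\gamma_q(t)+\frac{2\varepsilon}q\sqrt{(q-1)t(1-t)},\qquad
\Phi(g)=H_q(t)-S\big((1-t)uu^*+tvv^*\big).
\]
Let $t=t_0+C\varepsilon$, with $C$ a sufficiently large constant. Then $p(g)<\delta$ for all small $\varepsilon>0$. The matrix $(1-t)uu^*+tvv^*$ has trace $1$ and determinant $t(1-t)\varepsilon$, so its smaller eigenvalue has order $\varepsilon$. Hence, for some $c>0$,
\[
\Phi(g)\le H_q(t_0)+O(\varepsilon)-c\,\varepsilon\ln(1/\varepsilon).
\]
This is less than $H_q(t_0)$ for small $\varepsilon$.
\end{proof}

Now let $q=2$. For density matrices $\sigma_0,\sigma_1$ with average $\bar\sigma$, the Holevo information and the error of the pretty good measurement are
\[
I(\sigma)=S(\bar\sigma)-\tfrac12\big(S(\sigma_0)+S(\sigma_1)\big),\qquad
p_{\mathrm e}(\sigma)=1-\tfrac14\sum_a\tr\big[(\sigma_a\bar\sigma^{-1/2})^2\big],
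\]
where we work on the image of $\bar\sigma$. We use the following result.

\begin{theorem}[Salmon {\cite[Theorem 1.1 and Remark 1.2]{Salmon2}}]\label{thm:salmon}
For $0<\delta<\frac12$, the limit $R_{\LP}(\delta)$ exists. It equals the infimum of $I(\sigma)$ over all finite-dimensional pairs $\sigma_0,\sigma_1$ that are exchanged by a unitary and satisfy $p_{\mathrm e}(\sigma)<\delta$.
\end{theorem}

The correspondence between channels, Horn pairs and Delsarte certificates is due to \cite{GJL,Salmon1}. We verify the form that we need.

\begin{lemma}\label{lem:binary}
For $0<\delta<\frac12$, we have $R_2(\delta)=R_{\LP}(\delta)$.
\end{lemma}

\begin{proof}
Given $\sigma_0,\sigma_1$, put $\rho=\frac12(\sigma_0\oplus\sigma_1)$ and $\bar\rho=\frac12(\bar\sigma\oplus\bar\sigma)$. Let $\Pi_0,\Pi_1$ be the eigenprojections of the operator exchanging the two summands. Then $\bar\rho=\sum_a\Pi_a\rho\Pi_a$. The matrices
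\[
g_a=\rho^{1/2}\Pi_a\bar\rho^{-1/2}\rho^{1/2}
\]
are positive semidefinite, and $g_a^2=\rho^{1/2}\Pi_a\rho^{1/2}$. So $\sum_ag_a^2=\rho$, and $g_a^2$ has the same nonzero eigenvalues as $\Pi_a\rho\Pi_a$. It follows that
\[
\Phi(g)=S(\bar\rho)-S(\rho)=I(\sigma),\qquad
p(g)=1-\tfrac12\tr\big[(\rho\bar\rho^{-1/2})^2\big]=p_{\mathrm e}(\sigma).
\]
Theorem~\ref{thm:salmon} gives $R_2(\delta)\le R_{\LP}(\delta)$.

Conversely, let $G$ be $d$-feasible. Restricting to the image of $\sum_yG(y)$ and applying a fixed congruence, we may assume that $\sum_yG(y)$ is the identity of size $r$. Neither feasibility nor cost changes. Let $M=LG-(n-d)G$ and
\[
f(z)=(d+1-|z|)\tr\big[\widehat G(z)^2\big]=\sum_{y,y'}\tr\big[(M(y)+G(y))G(y')\big](-1)^{(y+y')\cdot z}.
\]
This function has nonnegative Fourier coefficients, is nonpositive for $|z|\ge d+1$, and has $f(0)=(d+1)r$. Its mean is at least $\sum_y\tr G(y)^2\ge r^2/\sum_y\rk G(y)$, by the Cauchy--Schwarz inequality. Averaging $f$ over $\Sym_n$ gives a dual solution of Delsarte's program, so
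\begin{equation}\label{eq:barrier}
\LP(n,d+1)\le(d+1)\cost(G).
\end{equation}
If $p(g)<\delta$, apply Lemma~\ref{lem:tensor} with some $\delta'\in(p(g),\delta)$, and take $d=\lceil\delta n\rceil-1$. Then \eqref{eq:barrier} gives $R_{\LP}(\delta)\le\Phi(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Given $\varepsilon>0$, fix a Horn tuple $g$ with $p(g)<\delta$ and $\Phi(g)\le R_q(\delta)+\varepsilon$. For large $n$ and every $d$ with $\delta n\le d\le n$, Lemmas~\ref{lem:rep} and~\ref{lem:tensor} give a $D/r$-representation of $H(n,q,d)$ with $D=2^{O(n)}$ and $D/r\le qn\,q^{(R_q(\delta)+4\varepsilon)n}$. By Proposition~\ref{prop:round},
\[
\chi_Q(H(n,q,d))\le O(n^2)\,q^{(R_q(\delta)+4\varepsilon)n},
\]
where the implied constant depends only on $q$ and $g$. As $\varepsilon$ is arbitrary, the bound follows. The two properties of the exponent are Lemmas~\ref{lem:strict} and~\ref{lem:binary}.
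\end{proof}

\section{Quantum chromatic number over a large alphabet}\label{sec:lower}

This section is independent of the previous two. Its plan is modelled on the work of Frankl and F\"uredi \cite{FF} on set systems with one forbidden intersection, where a large family is reduced to a closure structure on a bounded set of coordinates. Here that structure is described by projections, which need not commute.

Fix $n$ and $d$, and put $\kappa=\min\{n-d,\lfloor d/2\rfloor\}$. Suppose that the lower bound in Theorem~\ref{thm:lower} fails. Then, along a sequence $q\to\infty$, the graph $H(n,q,d)$ has a quantum $k$-coloring with
\begin{equation}\label{eq:few}
k=o(q^{\kappa+1}).
\end{equation}
We assume this throughout the section and derive a contradiction.

\subsection{A limit of quantum colorings}

\begin{lemma}\label{lem:M}
A quantum $k$-coloring of $H(n,q,d)$ gives an integer $r$ and a function $M$ from $\Z_q^n$ to positive semidefinite $r\times r$ matrices with
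\[
\sum_yM(y)=\frac1r\one,\qquad\sum_y\rk M(y)\le kr,\qquad\widehat M(z)=0\quad\text{for }|z|=d.
\]
\end{lemma}

\begin{proof}
Let the coloring act on $\C^w$. The isometries $V_xv=(P_{x,c}v)_{c\in[k]}$ satisfy $V_x^*V_{x'}=0$ for adjacent $x,x'$. Let $r=q^nw$, and let $M(y)$ be the block matrix with $(x,x')$ block $q^{-n}r^{-1}\zeta^{(x'-x)\cdot y}V_x^*V_{x'}$. It is a Gram matrix of rank at most $kw$. The $(x,x')$ block of $\widehat M(z)$ is $r^{-1}V_x^*V_{x'}$ if $x-x'=z$, and zero otherwise. The three assertions follow.
\end{proof}

From now on, limits in $q$ are taken along a fixed free ultrafilter on our sequence. For each $q$, consider the Hilbert space of functions $\Z_q^n\to\C^{r\times r}$, and let $\cH$ be the ultraproduct of these spaces. It consists of bounded sequences with the limiting inner product, modulo null sequences. The functions $M^{1/2}$ define a unit vector $\psi\in\cH$.

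Write $\|T\|_\infty=\max_y\|T(y)\|$. For $I\subseteq[n]$, let $\cA_I$ be the $C^*$-algebra of $\|\cdot\|_\infty$-bounded sequences of functions $\Z_q^n\to\C^{r\times r}$ that depend only on the coordinates in $I$. It acts on $\cH$ by pointwise left multiplication. For $B\subseteq I$, put
\[
\cN(B,I)=\big\{T\in\cA_I:\ \lim\|E_{I\setminus B}(TT^*)\|_\infty=0\big\},
\]
and let $F(B,I)$ be the projection onto $(\cN(B,I)\cH)^\perp$. In particular, $F(I,I)=\one$.

The inequalities $(T+T')(T+T')^*\preceq2TT^*+2T'T'^*$ and $TXX^*T^*\preceq\|X\|_\infty^2TT^*$ show that $\cN(B,I)$ is a right ideal of $\cA_I$. It is norm closed. A closed right ideal in a $C^*$-algebra contains a left approximate unit consisting of positive contractions \cite[Theorem 3.1.2]{Murphy}. Therefore
\begin{equation}\label{eq:unit}
\one-F(B,I)\text{ is a strong limit of positive contractions in }\cN(B,I).
\end{equation}
For $i\in I$, write $C_{i,I}=F(I\setminus\{i\},I)$.

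\begin{lemma}\label{lem:rules}
These projections satisfy the following rules.
\begin{enumerate}
\item[(a)] If $I'\subseteq B$, then $F(B,I)$ commutes with $F(B',I')$.
\item[(b)] If $I'\subseteq I$ and $I'\setminus B'\subseteq I\setminus B$, then $F(B,I)\preceq F(B',I')$.
\item[(c)] If $B\subseteq A\subseteq I$, then $F(B,I)=F(B,A)F(A,I)$.
\item[(d)] If $B\subseteq A\subseteq I$ and $i\in I$, then $C_{i,I}$ commutes with $F(B,A)$, and
\[
C_{i,I}F(B,A)=C_{i,I}F(B\setminus\{i\},A\setminus\{i\}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ideal $\cN(B,I)$ is stable under left multiplication by $\cA_B$, so $F(B,I)$ commutes with $\cA_B$. Now apply \eqref{eq:unit} to $F(B',I')$.

(b) Averaging does not increase $\|\cdot\|_\infty$, so $\cN(B',I')\subseteq\cN(B,I)$.

(c) By (a) and (b), the right side is a projection that dominates the left side. For the converse, take $T\in\cN(B,I)$. Let $X=E_{I\setminus A}(TT^*)$ and $\varepsilon=\|E_{A\setminus B}X\|_\infty+1/q$, so that $\lim\varepsilon=0$. Let $e\in\cA_A$ be the pointwise spectral projection of $X$ for the eigenvalues above $\sqrt\varepsilon$. Then $e\preceq X/\sqrt\varepsilon$, so $e\in\cN(B,A)$. Also $(\one-e)X(\one-e)\preceq\sqrt\varepsilon\,\one$, so $(\one-e)T\in\cN(A,I)$. Hence $T\cH\subseteq\cN(B,A)\cH+\cN(A,I)\cH$, as required.

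(d) The identity is trivial if $i\notin A$. If $i\in A\setminus B$, then $F(B,A)=C_{i,A}F(B,A\setminus\{i\})$ by (a) and (c), and $C_{i,I}\preceq C_{i,A}$ by (b). This gives the identity. If $i\in B$, then
\[
C_{i,I}F(B,A)=C_{i,I}C_{i,B}F(B,A)=C_{i,I}F(B\setminus\{i\},A),
\]
and the previous case applies. The right side of the identity is self-adjoint by (a), which proves the commutation.
\end{proof}

Define the projections
\[
F_B=F(\emptyset,B),\qquad Y_I=\prod_{i\in I}(\one-C_{i,I}),
\]
with $Y_\emptyset=\one$. The factors of $Y_I$ commute by (d). A matroid is a useful guide here: $F_B$ says that $B$ is independent, $C_{i,I}$ that $i$ is a coloop of $I$, and $Y_I$ that $I$ is a union of circuits.

\begin{lemma}\label{lem:rank}
If $|B|>\kappa$, then $F_B\psi=0$.
\end{lemma}

\begin{proof}
Let $T(y)$ be the projection onto the sum of the spaces $\im M(y')$ over all $y'$ that agree with $y$ on $B$. Then $T\in\cA_B$ and $T\psi=\psi$. The constant matrix $E_BT$ has trace at most $\varepsilon r$, where $\varepsilon=kq^{-|B|}$ tends to $0$ by \eqref{eq:few}. Its spectral projection $e$ for the eigenvalues above $\sqrt\varepsilon$ has rank at most $\sqrt\varepsilon\,r$. By Lemma~\ref{lem:M}, $\|eM^{1/2}\|^2\le\sqrt\varepsilon$. Thus $\psi=(\one-e)T\psi$, and $(\one-e)T\in\cN(\emptyset,B)$.
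\end{proof}

\begin{lemma}\label{lem:cyclic}
If $|I|=d$, then $Y_I\psi=0$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and positive contractions $T_i\in\cN(I\setminus\{i\},I)$ for $i\in I$. Put
\[
T=\Big(\sum_{i\in I}(T_i+\varepsilon\one)^{-1}\Big)^{-1}\in\cA_I.
\]
For each $i\in I$ we have $0\preceq T\preceq T_i+\varepsilon\one\preceq2\varepsilon\one+T_i^2/\varepsilon$. So $\lim\|E_JT\|_\infty\le2\varepsilon$ for every nonempty $J\subseteq I$.

The function $\prod_{i\in I}(\one-E_i)T$ involves only characters with support exactly $I$, and so it is orthogonal to $M$. Expanding the product and using $\sum_y\tr M(y)=1$, we obtain
\[
\langle\psi,T\psi\rangle=\lim\langle M,T\rangle\le2^{d+1}\varepsilon.
\]
By \eqref{eq:unit}, we may let each $T_i$ tend strongly to $\one-C_{i,I}$. Inversion is strongly continuous on positive operators with a uniform positive lower bound. So $T$ tends strongly to
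\[
\Big(\sum_{i\in I}\big((1+\varepsilon)\one-C_{i,I}\big)^{-1}\Big)^{-1}\succeq\frac1dY_I.
\]
Therefore $\|Y_I\psi\|^2\le d\,2^{d+1}\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\subsection{Finding the forbidden distance}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Coloring each word by its first $n-d+1$ coordinates gives the upper bound. For the lower bound, we show that Lemmas~\ref{lem:rank} and~\ref{lem:cyclic} are incompatible. The letters (a)--(d) refer to Lemma~\ref{lem:rules}.

Among the pairs $B\subseteq Z\subseteq[n]$ with
\[
|Z|\le2|B|\qquad\text{and}\qquad Y_ZF_B\psi\ne0,
\]
choose one with $|B|$ as large as possible. The pair $(\emptyset,\emptyset)$ qualifies, so there is one. Then choose an inclusion-maximal $A\subseteq[n]\setminus Z$ such that the projection
\[
Q=Y_ZF_BF(Z,Z\cup A)
\]
does not annihilate $\psi$. Its factors commute by (a) and (d), and $A=\emptyset$ qualifies. Put $\varphi=Q\psi\ne0$.

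By (b), $F(Z,Z\cup A)\preceq F(B,B\cup A)$, so $Q\preceq F_{B\cup A}$ by (c). Lemma~\ref{lem:rank} gives $|A|+|B|\le\kappa$. In particular,
\begin{equation}\label{eq:sizes}
|Z|\le2\kappa\le d\le n-\kappa\le n-|A|.
\end{equation}

We claim that
\begin{equation}\label{eq:loops}
C_{i,Z\cup\{i\}}\,\varphi=0\qquad\text{for every }i\in[n]\setminus A.
\end{equation}
For $i\in Z$, this follows from $Q\preceq Y_Z$. Let $i\notin Z\cup A$, and put $J=Z\cup A\cup\{i\}$. By (c) and the maximality of $A$, we have $C_{i,J}\varphi=0$. For $U\subseteq A$, put
\[
Q_U=Q\prod_{j\in U\cup\{i\}}(\one-C_{j,J})\prod_{j\in A\setminus U}C_{j,J},\qquad Z_U=Z\cup U\cup\{i\}.
\]
The $Q_U$ are projections by (d), and $\varphi=\sum_{U\subseteq A}Q_U\psi$.

If $j\in Z$, then $C_{j,Z_U}\preceq C_{j,Z}$, so $Q_UC_{j,Z_U}=0$. If $j\in U\cup\{i\}$, we delete the elements of $A\setminus U$ one at a time using (d), and obtain $Q_UC_{j,Z_U}=Q_UC_{j,J}=0$. Moreover, $Q_U\preceq F_{B\cup A}\preceq F_{B\cup U}$. Altogether,
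\[
Q_U\preceq Y_{Z_U}F_{B\cup U}.
\]
When $U\ne\emptyset$, we have $|Z_U|\le2|B|+|U|+1\le2|B\cup U|$. The maximality of $|B|$ then forces $Q_U\psi=0$. Thus $\varphi=Q_\emptyset\psi$ lies in the image of $Y_{Z\cup\{i\}}$, which proves \eqref{eq:loops}.

By \eqref{eq:sizes}, there is a set $I$ with $Z\subseteq I\subseteq[n]\setminus A$ and $|I|=d$. For $i\in I$ we have $C_{i,I}\preceq C_{i,Z\cup\{i\}}$, so \eqref{eq:loops} gives $Y_I\varphi=\varphi$. By Lemma~\ref{lem:cyclic},
\[
\|\varphi\|^2=\langle\psi,\varphi\rangle=\langle Y_I\psi,\varphi\rangle=0.
\]
This contradiction shows that \eqref{eq:few} is impossible.
\end{proof}

\section{Concluding remarks}\label{sec:rmk}

\paragraph{The exponent for a fixed alphabet.} We have not determined the exponent of $\chi_Q(H(n,q,\delta n))$. It is below $R_q(\delta)$ for some parameters: for $q=2$ and small $\delta$, the greedy coloring is better. On the other hand, \eqref{eq:barrier} shows that for $q=2$ no feasible function has a cost below the Delsarte rate. Further progress near the threshold would need a new construction.

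\begin{question}
Let $\delta<\frac{q-1}{q}$ be sufficiently close to $\frac{q-1}{q}$, and let $d/n\to\delta$, with $d$ even if $q=2$. Is $\chi_Q(H(n,q,d))=q^{R_q(\delta)n+o(n)}$?
\end{question}

\paragraph{Smaller distances over large alphabets.} Theorem~\ref{thm:lower} gives the order of magnitude for $d\ge2n/3$, and its proof gives no explicit value of $c_n$. The classical theorem of Frankl and F\"uredi \cite{FF} suggests the answer for all distances.

\begin{question}
Is $\chi_Q(H(n,q,d))=\Theta_n\big(q^{\min\{d,\,n-d+1\}}\big)$ for all $1\le d\le n$?
\end{question}

\end{document}
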